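# Weakly Isolated Horizons: a gauge invariant first order action and horizons as free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Action principles for isolated horizons assume that the inner boundary is a horizon, or at least a null hypersurface, in every history. We show that this assumption can be removed. We supplement the Holst action with one boundary term, built from a reference connection, that is Lorentz invariant and defined on hypersurfaces of any causal character. The action is finite for asymptotic decay of any order greater than 1/2, with no parity conditions, and it is differentiable on all non-expanding horizons with no gauge fixing. Our main result concerns a completely free inner boundary. If the reference is rotating, the stationary points are, up to diffeomorphisms, exactly the vacuum solutions whose boundary is a non-expanding horizon with the rotation data of the reference. Even the null character of the boundary is then an equation of motion. This fails for every non-rotating reference. With algebraic conditions on the metric at the boundary, the same action selects all non-expanding horizons, or all weakly isolated horizons of given surface gravity. The horizon conditions still follow in the presence of Yang–Mills, scalar and Dirac fields. A 3+1 decomposition in the time gauge retains the full SU(2) symmetry at the horizon.

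## I. Introduction

Weakly isolated horizons (WIHs) describe black holes in equilibrium in spacetimes that may contain radiation. They obey the zeroth and first laws [2], and they are the classical input for entropy calculations in loop quantum gravity [3,4]. These applications start from a first order action, and real connection variables call for the Holst action [5].

Corichi, Reyes and Vukašinac [1] studied the differentiability of this action with a WIH as inner boundary. They extended to the horizon the surface term used at spatial infinity [6], and found that it requires a reduction of the Lorentz group, which leaves only U(1) in the time gauge. They closed by asking for a gauge invariant boundary term that is defined on null boundaries and also works for asymptotically flat fields.

Part of this picture has since changed. De Paoli and Speziale showed that, without torsion, the Holst and Einstein–Hilbert symplectic potentials differ by an exact form [7]. The authors of [1] later noted, in a footnote of [8], that the self-dual action without a horizon term needs no gauge fixing after all. Wieland gave a Lorentz invariant term for null boundaries using auxiliary spinors, together with a separate term at the outer boundary [9]. In metric variables, the variation on a general null boundary is known [10], as are symplectic potentials that vanish on non-expanding horizons (NEHs) [11].

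In these horizon and null boundary principles, the character of the boundary is prescribed. The isolated horizon principles of [1,2,8] further require every history to obey differential conditions there, including the field equations. It is natural to ask whether the action can select the horizon by itself.

We show that it can. We obtain the following results for a single action.

1. The action has the properties requested in [1], under weaker fall-off than in [6] and on all NEHs (Theorem 1). No background independent local horizon term makes the Holst action differentiable on all NEHs.
2. With **no boundary condition** at the inner boundary, stationarity forces that boundary to be an NEH, provided the reference rotates. Every rotating vacuum NEH arises in this way, and the proviso is necessary (Theorem 2).
3. With three algebraic boundary conditions one obtains all NEHs. With four, and equal area forms on the two end cuts, one obtains all WIHs of given surface gravity, so the zeroth law is an Euler–Lagrange equation (Theorem 3).
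4. The horizon conditions follow also with matter, including fermions that produce torsion at the boundary (Theorem 4).

The boundary term is a first order version of the one of Katz, Bičák and Lynden-Bell [12], and the tetrad identity we use is that of [7]. A free boundary problem for general relativity, based on the usual additive action, is studied in [13]. Fixing the temperature by varying the area has a Euclidean precedent in [14]. What is new, to our knowledge, is the variational characterization of horizons in Theorems 2–4, above all Theorem 2.

Section II collects the geometry and Section III defines the configuration spaces. Section IV contains the theorems, Section V the 3+1 decomposition, and Section VI a discussion. Appendix A derives the variational identities and Appendix B treats matter.

## II. Preliminaries

We set $16\pi G=1$ and use signature $(-,+,+,+)$. Let $M=[t_0,t_1]\times\Sigma$, where $\Sigma$ is $\mathbb R^3$ minus an open ball. The inner boundary is $\Delta=[t_0,t_1]\times S^2$, with cuts $\mathcal S_t$. Near $\Delta$ we use coordinates $(t,y^A,x)$ with $x\ge0$ and $\Delta=\{x=0\}$. Indices $a,b$ refer to $z^a=(t,y^A)$. Fields are smooth up to the boundary and the slices $\Sigma_t$ are spacelike. We write $\sqrt g=|\det g|^{1/2}$ and $\mathfrak g^{\mu\nu}=\sqrt g\,g^{\mu\nu}$.

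### A. Non-expanding and weakly isolated horizons

Whatever its causal character, $\Delta$ is *totally geodesic* if $\Gamma^x_{ab}=0$ on it. Equivalently,

$$
\nabla_a(dx)_\mu=\omega_a\,(dx)_\mu,\qquad \omega_a:=-\Gamma^x_{ax}. \tag{2.1}
$$

Rescaling the conormal changes $\omega$ by an exact form, so $d\omega$ is an invariant of $\Delta$.

**Lemma.** *If $\Delta$ is totally geodesic and $d\omega\neq0$ at one point, then $\Delta$ is null everywhere.*

*Proof.* By (2.1), $u=g^{xx}$ satisfies $du=2u\,\omega$ on $\Delta$. This is a linear homogeneous ODE along each curve, so $u$ vanishes everywhere or nowhere. In the second case $\omega=\frac12d\ln|u|$ is closed. ∎

Let $\Delta$ be null, with normal $\ell$. Then (2.1) says that the expansion and shear vanish, and $\omega$ is the rotation one-form. For tangent $X,Y$ it gives $R(X,Y)\ell=d\omega(X,Y)\,\ell$. Taking the trace in a null frame,

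$$
\mathrm{Ric}(\ell,Y)=d\omega(\ell,Y). \tag{2.2}
$$

Following [15], we call $\Delta$ an *NEH* if it is null and totally geodesic and (2.2) vanishes. In vacuum this is the definition of [1,2]. The usual topological requirement is automatic here, because each generator crosses each cut once. An NEH is *rotating* if $d\omega\not\equiv0$, that is, if $\mathrm{Im}\,\Psi_2\not\equiv0$.

An NEH with a class $[\ell]$ of normals, defined up to constant rescaling, is a *WIH* if $\ell$ Lie drags its own rotation one-form. By Cartan's formula and (2.2), this holds exactly when the surface gravity $\kappa$, defined by $\nabla_\ell\ell=\kappa\ell$, is constant.

### B. Adapted coordinates

The vector $\ell=\partial_t$ is a future outgoing null normal of $\Delta$ when

$$
g_{ta}=0,\qquad f:=g_{tx}>0\qquad\text{on }\Delta. \tag{2.3}
$$

Let $h_{AB}$ be the metric of the cuts, and define shear and expansion by $\frac12\partial_th_{AB}=\sigma_{AB}+\frac12\theta h_{AB}$. Under (2.3) we have $\ell_\mu=f\partial_\mu x$, and on $\Delta$

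$$
\sqrt g=f\sqrt h,\qquad \mathfrak g^{xx}=\mathfrak g^{xA}=0,\qquad \mathfrak g^{xt}=\sqrt h,\qquad \mathfrak g^{AB}=f\sqrt h\,h^{AB}, \tag{2.4}
$$

$$
\Gamma^x_{ta}=0,\qquad \Gamma^x_{AB}=-\frac{\sigma_{AB}+\frac12\theta h_{AB}}{f},\qquad \Gamma^x_{tx}=\partial_t\ln f-\kappa,\qquad \Gamma^\nu_{t\nu}=\partial_t\ln f+\theta. \tag{2.5}
$$

## III. First order formulation

A history consists of a real, oriented, nondegenerate cotetrad $e^I$ and an independent real Lorentz connection $\mathcal A^{IJ}$. Let $\mathring{\mathcal A}$ be the spin connection of $e$, and let $\mathcal K=\mathcal A-\mathring{\mathcal A}$ be the contorsion. We decompose tetrad variations as

$$
\delta e^I=(s^I{}_J+\lambda^I{}_J)\,e^J,
$$

with $s$ symmetric and $\lambda$ antisymmetric. The tetrad is held fixed on $\Sigma_{t_0}$ and $\Sigma_{t_1}$.

At infinity we fix $\tau>1/2$ and require, in Cartesian coordinates,

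$$
g_{\mu\nu}-\eta_{\mu\nu}=O_2(r^{-\tau}),\qquad \mathcal K_{\mu\nu\rho}=O_1(r^{-1-\tau}). \tag{3.1}
$$

Here $O_k$ means that each of the first $k$ spacetime derivatives gains a factor $1/r$. Along a family of histories, the same bounds hold uniformly for these tensors and their variations. Nothing is required of the frame.

We use four configuration spaces:

- $\mathcal C_{\rm free}$ has no condition at $\Delta$.
- $\mathcal C_{\rm null}\subset\mathcal C_{\rm free}$ is defined by (2.3).
- $\mathcal C_{\rm norm}\subset\mathcal C_{\rm null}$ is defined by the normalization $f=1$.
- $\mathcal C_{\rm NEH}\subset\mathcal C_{\rm null}$ consists of the histories for which $\Delta$ is an NEH and $\mathcal K|_\Delta=0$.

The horizon conditions defining $\mathcal C_{\rm NEH}$ are weaker than the WIH conditions of [1] for $[\ell]=[\partial_t]$. All four spaces are invariant under arbitrary local proper Lorentz transformations.

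### A. Gauge symmetries and the reference connection

The surface term of [1,6] breaks gauge invariance because it contains a bare connection. We subtract from it a second connection.

Choose a constant $\kappa_0$, and a one-form $\bar\Omega$ and a metric $\bar h$ on $S^2$. Let $\bar\nabla$ be a fixed torsion-free connection on $TM$ with two properties. At large $r$ it is the flat Cartesian connection. Near $\Delta$ it is the Levi-Civita connection of

$$
\bar g=2\,dt\,(dx-2x\,\bar\Omega)-2\kappa_0\,x\,dt^2+\bar h .
$$

Such connections exist by a partition of unity. With $\bar\omega:=\kappa_0\,dt+\bar\Omega$, one finds on $\Delta$

$$
\bar\Gamma^x_{ab}=0,\qquad \bar\Gamma^x_{ax}=-\bar\omega_a,\qquad \bar\Gamma^\nu_{a\nu}=\partial_a\ln\sqrt{\bar h},\qquad \bar\Gamma^a_{xa}=0. \tag{3.2}
$$

We call the reference *rotating* if $d\bar\Omega\not\equiv0$. Define

$$
\bar{\mathcal A}^{IJ}_\mu:=e^{[I}_\nu\,\bar\nabla_\mu e^{J]\nu},\qquad C^\mu_{\nu\rho}:=\Gamma^\mu_{\nu\rho}-\bar\Gamma^\mu_{\nu\rho}. \tag{3.3}
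$$

Under $e\to\Lambda e$, the inhomogeneous term $\Lambda\,d\Lambda^{-1}$ is already antisymmetric. Hence $\bar{\mathcal A}$ is a Lorentz connection, and $\mathcal A-\bar{\mathcal A}$ is a tensor.

## IV. Actions

Let

$$
\Sigma^{IJ}=\tfrac12\epsilon^{IJ}{}_{KL}\,e^K\wedge e^L,\qquad P^{IJ}=\Sigma^{IJ}-\gamma^{-1}e^I\wedge e^J,
$$

with $\epsilon_{0123}=1$. The Palatini case $\gamma^{-1}=0$ and the cases $\gamma=\pm i$ are included. Contracted pairs of internal indices will be suppressed. The action is

$$
S=\lim_{r\to\infty}\left[\int_{M_r}P\wedge F-\int_{\partial M_r}B\right],\qquad B:=P\wedge(\mathcal A-\bar{\mathcal A}), \tag{4.1}
$$

where $F$ is the curvature of $\mathcal A$ and $M_r$ is the part of $M$ within radius $r$. The three-form $B$ involves no normal vector, so it can be pulled back to any hypersurface.

Appendix A proves the off-shell identities

$$
P\wedge F-dB=g^{\mu\nu}\big(\bar R_{\mu\nu}+C^\alpha_{\mu\beta}C^\beta_{\nu\alpha}-C^\alpha_{\mu\nu}C^\beta_{\alpha\beta}\big)\,\mathrm{vol}+P_{IJ}\wedge\mathcal K^I{}_K\wedge\mathcal K^{KJ}, \tag{4.2}
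$$

$$
P\wedge\delta\mathcal A-\delta B=\iota_v\mathrm{vol}-\delta P\wedge\mathcal K-d(P\lambda),\qquad \sqrt g\,v^\mu=-\big(C^\mu_{\alpha\beta}-\delta^\mu_\alpha C^\nu_{\beta\nu}\big)\,\delta\mathfrak g^{\alpha\beta}. \tag{4.3}
$$

The bulk equations are those of the Holst action, namely $\mathcal K=0$ and $\mathrm{Ric}=0$ [5]. This remains true for $\gamma=\pm i$, because $1+\gamma^{-1}\star$ is injective on real bivectors. We call their solutions *vacuum solutions*.

### A. Differentiability

As in [1], an action is *differentiable* on a configuration space if its first variation there has no surface term.

**Theorem 1.** *The action (4.1) is Lorentz invariant and finite on $\mathcal C_{\rm free}$. After removing from a variation its pure Lorentz part at large $r$, the only surface term in $\delta S$ is*

$$
\delta S|_\Delta=\int_\Delta\Pi_{\alpha\beta}\,\delta\mathfrak g^{\alpha\beta}\,d^3z-\int_\Delta\delta P\wedge\mathcal K, \tag{4.4}
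$$

*where $\Pi$ is symmetric and*

$$
\Pi_{ab}=\Gamma^x_{ab},\qquad \Pi_{xa}=\bar\omega_a-\omega_a-\tfrac12\partial_a\ln\frac{\sqrt g}{\sqrt{\bar h}},\qquad \Pi_{xx}=-\Gamma^a_{xa}. \tag{4.5}
$$

*On $\mathcal C_{\rm NEH}$ the action is differentiable, with no gauge fixing.*

*Proof.* Invariance follows from Section III A. By (3.1), the right side of (4.2) and its variation are $O(r^{-2-2\tau})$, hence integrable. So $S$ is finite and can be varied under the integral sign.

By invariance we may take $\lambda=0$ at large $r$. The surface term is the integral of (4.3) over $\partial M_r$. On the end slices it vanishes because $\delta e=0$ there. On the outer cylinder it is $O(r^{1-2\tau})$, which tends to zero. On $\Delta$ the exact term drops out, since $\lambda=0$ on $\partial\Delta$. The outward flux density of $v$ through $\Delta$ is $-\sqrt g\,v^x$. Together with (3.2), this gives (4.4) and (4.5).

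On $\mathcal C_{\rm null}$, at a history with $\mathcal K|_\Delta=0$, equations (2.4) and (2.5) turn (4.4) into

$$
\delta S|_\Delta=\int_\Delta\Big[\sqrt h\,\sigma^{AB}\delta h_{AB}-\sqrt h\,\theta\,\delta\ln f+\big(\partial_t\ln f-\theta-2\kappa+2\kappa_0\big)\,\delta\sqrt h\Big]d^3z. \tag{4.6}
$$

On $\mathcal C_{\rm NEH}$ every history has $\sigma=\theta=0$. Thus $\delta\sqrt h$ is independent of $t$. It vanishes at $t_0$, so (4.6) is zero. ∎

The term $B$ reduces to familiar ones in special gauges. In the symmetric Cartesian frame $\bar{\mathcal A}=O(r^{-1-2\tau})$, so at infinity we recover the term of [6]. On a torsion-free null boundary, (A.2), (2.4) and (2.5) give

$$
-\int_\Delta B=-2\int_\Delta\big(\kappa+\theta-\kappa_0-\tfrac12\partial_t\ln f\big)\sqrt h\,d^3z. \tag{4.7}
$$

For $f=1$ and $\kappa_0=0$, equations (4.6) and (4.7) agree with the metric expressions of [10].

*Need for a reference structure.* Suppose the horizon term is omitted. On $\mathcal C_{\rm NEH}$, equations (A.3), (2.4) and (2.5) give, for every $\gamma$,

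$$
\int_\Delta P\wedge\delta\mathcal A=\int_\Delta\sqrt h\,\big(2\,\delta\kappa-\partial_t\delta\ln f\big)\,d^3z=2\int_\Delta\sqrt h\;\delta\kappa\,d^3z. \tag{4.8}
$$

This vanishes on WIHs when $\kappa$ is counted among the fixed initial data, in agreement with [7,8]. On general NEHs it does not.

Call a three-form $b$ *natural* if it is continuous, is defined locally on every null hypersurface from $(e,\mathcal A)$ alone, is Lorentz invariant, and is covariant under orientation preserving local diffeomorphisms. We claim that no natural term cancels (4.8) on $\mathcal C_{\rm NEH}$.

On the hypersurface $U=0$ of Kruskal spacetime write $b=b_0(V,y)\,dV\wedge\epsilon$, where $\epsilon$ is the area form. The boost isometries imply $b_0(V,y)=c\,b_0(cV,y)$ for all $c>0$. Letting $c\to0$ shows that $b=0$ on the Schwarzschild horizon.

Now take a $t$-independent Schwarzschild tetrad in Kerr–Schild coordinates, with horizon area $a_\Delta$ and surface gravity $\kappa$. Consider the torsion-free family

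$$
e^I_\varepsilon=e^I+\varepsilon\,\rho(x)\,\chi'(t)\,e^I_t\,dt .
$$

Here $\rho$ is a cutoff equal to 1 near $\Delta$, and $\chi$ equals 0 near $t_0$ and 1 near $t_1$. The fields are unchanged near the end slices. Near $\Delta$ the family is the pullback under $t\mapsto t+\varepsilon\chi(t)$, so it lies in $\mathcal C_{\rm NEH}$ and has $b=0$. But $\delta\kappa=\kappa\chi'+\chi''$, so (4.8) equals $2\kappa a_\Delta\neq0$. This proves the claim.

### B. The horizon as a free boundary

On the larger spaces the term (4.4) does not vanish identically. Stationarity then imposes equations at $\Delta$, as it does at the free end of a string.

Let $\mathcal D$ be the group of diffeomorphisms of $M$ that preserve each $\Sigma_t$, fix $\Delta$ pointwise, and are the identity at large $r$. We need two kinds of elements, obtained as time-one flows of cut-off vector fields.

- For a function $c>0$ on $\Delta$, the field $x\ln c\;\partial_x$ gives a *rescaling*, with $\Phi^*dx=c\,dx$ on $\Delta$.
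- For a vector field $W$ tangent to the cuts, the field $xW$ gives a *tilt*, with $\Phi_*\partial_x=\partial_x+W$ on $\Delta$.

**Theorem 2.** *Consider $S$ on $\mathcal C_{\rm free}$.*

*(a) If the reference is rotating, every stationary point is a vacuum solution for which $\Delta$ is null and is an NEH with $d\omega=d\bar\Omega$.*

*(b) Conversely, for a rotating reference, every vacuum solution with such a boundary becomes stationary after pullback by an element of $\mathcal D$.*

*(c) If the reference is not rotating, there is a stationary point with timelike $\Delta$.*

*Proof.* Interior variations give the vacuum equations, so $\mathcal K=0$ on $\Delta$ by continuity. In four dimensions the map $g_{\mu\nu}\mapsto\mathfrak g^{\mu\nu}$ is invertible, so $\delta\mathfrak g^{\mu\nu}$ is arbitrary in the interior of $\Delta$. By Theorem 1, the stationary points are exactly the vacuum solutions with $\Pi_{\alpha\beta}=0$.

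(a) The equation $\Pi_{ab}=0$ says that $\Delta$ is totally geodesic. The exterior derivative of $\Pi_{xa}=0$ gives $d\omega=d\bar\Omega\not\equiv0$. By the Lemma, $\Delta$ is null. Since $\mathrm{Ric}=0$, it is an NEH.

(b) The equation $\Pi_{ab}=0$ holds by hypothesis and is preserved by $\mathcal D$. The one-form $\Pi_{xa}dz^a$ is closed, hence exact, because $\Delta$ is simply connected. Under a rescaling,

$$
\omega\to\omega-d\ln c,\qquad \sqrt g\to c\sqrt g,\qquad \Pi_{xa}\to\Pi_{xa}+\tfrac12\partial_a\ln c. \tag{4.9}
$$

We can therefore arrange $\Pi_{xa}=0$.

A tilt leaves $dx$, $\omega$ and $\sqrt g$ unchanged on $\Delta$, so it preserves these nine equations. It replaces $\Gamma^a_{xa}$ by

$$
(dz^a-W^adx)\big(\nabla_a(\partial_x+W)\big)=\Gamma^a_{xa}+\partial_aW^a+(\Gamma^a_{ab}+\omega_b)\,W^b .
$$

Using $\Gamma^a_{ab}=\partial_b\ln\sqrt g+\omega_b$ and $\Pi_{xa}=0$, we obtain

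$$
\Pi_{xx}\to\Pi_{xx}-\mathrm{div}_{\bar h}W-2\bar\Omega(W)=\Pi_{xx}+\mathsf D^*W. \tag{4.10}
$$

Here $\mathsf D^*$ is the adjoint, on $(S^2,\bar h)$, of the operator $\mathsf Du=du-2u\,\bar\Omega$, and $\bar h$ identifies vectors with one-forms.

Since $d\bar\Omega\not\equiv0$, the argument of the Lemma shows that $\ker\mathsf D=0$. Thus $\mathsf D^*\mathsf D$ is a self-adjoint elliptic operator with trivial kernel, and is invertible on $C^\infty(S^2)$. On each cut set

$$
W=-\mathsf D\,(\mathsf D^*\mathsf D)^{-1}\,\Pi_{xx}.
$$

This is smooth in $t$, because the operator does not depend on $t$. After this tilt all ten components of $\Pi$ vanish.

(c) In Kruskal spacetime, the fixed set of the reflection $U\leftrightarrow V$ is a timelike, totally geodesic hypersurface with spherical cuts. Take one side of it, with spacelike slices that are reflection symmetric and are static far away. Choose $\partial_x$ normal to $\Delta$. Then $\Pi_{ab}=0$. Also $\Pi_{xx}=0$, because $\nabla_a\partial_x$ is normal to $\Delta$. Both $\omega$ and $\bar\omega$ are closed, so a rescaling sets $\Pi_{xa}=0$ by (4.9). It keeps $\partial_x$ normal, so the result is stationary. ∎

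Every vacuum solution bounded by a rotating NEH is covered by (b) for some reference. Indeed, choose $y^A$ constant along the generators. By (2.2), $d\omega$ has no $dt$ component and does not depend on $t$. We may then take for $\bar\Omega$ the pullback of $\omega$ to $\mathcal S_{t_0}$. No symmetry of the horizon is needed. Kerr black holes with nonzero spin, extremal or not, give explicit stationary points.

Part (c) also shows where the conclusion comes from. The reference metric has a null boundary in every case, and this alone does not make the physical boundary null. The curvature $d\bar\Omega$ does.

### C. Null boundaries and the zeroth law

We now allow any reference, so that non-rotating horizons are included.

**Theorem 3.** *(a) The stationary points of $S$ on $\mathcal C_{\rm null}$ are exactly the vacuum solutions for which $\Delta$ is an NEH and $\partial_t\ln f=2(\kappa-\kappa_0)$.*

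*(b) Suppose that the prescribed area elements of $\mathcal S_{t_0}$ and $\mathcal S_{t_1}$ agree. Then the stationary points of $S$ on $\mathcal C_{\rm norm}$ are exactly the vacuum solutions for which $(\Delta,[\partial_t])$ is a WIH with surface gravity $\kappa_0$.*

*In each case the condition on $f$ can be met by a rescaling, so it does not restrict the geometry.*

*Proof.* (a) In (4.6), the trace-free part of $\delta h_{AB}$, $\delta f$ and $\delta\sqrt h$ are independent. Their coefficients vanish exactly under the stated conditions.

(b) Now $f=1$, so (4.6) vanishes for all variations exactly when

$$
\sigma_{AB}=0,\qquad \kappa+\tfrac12\theta=\kappa_0. \tag{4.11}
$$

Insert (4.11) into the Raychaudhuri equation

$$
\partial_t\theta=\kappa\theta-\tfrac12\theta^2-\sigma_{AB}\sigma^{AB}-\mathrm{Ric}(\ell,\ell).
$$

This gives $\partial_t\theta+\theta^2=\kappa_0\theta$, that is,

$$
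\partial_t^2\sqrt h=\kappa_0\,\partial_t\sqrt h .
$$

Along each generator, $\partial_t\sqrt h$ therefore either vanishes identically or has a strict sign. Equality of the end values excludes the second case. So $\theta=0$, and (4.11) gives $\kappa=\kappa_0$. By Section II A, $\Delta$ is a WIH. Conversely, such a WIH satisfies (4.11).

Finally, a rescaling sends $f\to cf$ and does not change $\kappa$. ∎

The proof shows that the hypothesis in (b) can be replaced by $\theta=0$ on one cut.

### D. Matter

Let $\gamma^{-1}$ be real. Add to (4.1) the standard minimally coupled Lagrangians for a Yang–Mills field $\mathsf a$ with compact group and curvature $\mathcal F$, scalars $\phi$ with any potential, and commuting Dirac fields $\psi$ with the symmetric kinetic term. Mass and Yukawa terms are allowed. Hold $\mathsf a_t$ fixed on $\Delta$ and leave the other matter components free.

**Theorem 4.** *Let a history be stationary under the allowed variations of compact support. Then $\Delta$ is an NEH in the settings of Theorems 2(a) and 3(a), and a WIH with surface gravity $\kappa_0$ in the setting of Theorem 3(b). Moreover, for every $X$ tangent to $\Delta$,*

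$$
D_\ell\phi=0,\qquad \mathcal F(\ell,X)=0,\qquad \ell\cdot\psi=0, \tag{4.12}
$$

*where the dot denotes Clifford multiplication.*

The proof is in Appendix B. No energy condition is assumed, and the torsion need not vanish on $\Delta$.

### E. Summary

All rows of Table I refer to the action (4.1), with unrestricted Lorentz gauge freedom.

| Histories | Imposed on $\Delta$ | Obtained on $\Delta$ by varying |
|---|---|---|
| $\mathcal C_{\rm free}$, rotating reference | nothing | null, NEH, $d\omega=d\bar\Omega$ |
| $\mathcal C_{\rm null}$ | $g_{ta}=0$ | NEH |
| $\mathcal C_{\rm norm}$, equal end area elements | $g_{ta}=0$, $g_{tx}=1$ | WIH with $\kappa=\kappa_0$ |
| $\mathcal C_{\rm NEH}$ | NEH, no torsion | no further condition |

*Table I. Imposed and derived boundary conditions.*

## V. 3+1 decomposition and residual gauge

We work in vacuum on $\mathcal C_{\rm norm}$, with $\gamma$ real and finite. In this section $a,b$ are indices on $\Sigma$. The sign $\doteq$ denotes equality up to terms determined by the tetrad on the end slices.

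Eliminate $\mathcal K$ by its algebraic equation $\mathcal K=0$, and impose the time gauge $e^\mu_0=n^\mu$, where $n$ is the unit normal of $\Sigma_t$. This is allowed on $\Delta$ too, since neither the action nor the boundary conditions restrict the frame. We take the triad to approach the Cartesian one at the rate (3.1).

Let $s^a$ be the unit normal of $\mathcal S_t$ pointing into $\Sigma_t$. The boundary conditions become

$$
\ell=N(n+s),\qquad N=\sqrt{q^{xx}}\qquad\text{on }\Delta,
$$

where $N$ is the lapse and $q$ the spatial metric. By the Gauss–Codazzi identity and Appendix A,

$$
S=\int_MN\sqrt q\,\big({}^3\!R+K_{ab}K^{ab}-K^2\big)+\int_{\partial M}\iota_Z\mathrm{vol},\qquad Z=2(Kn-\nabla_nn)-w[C],
$$

where a common limit $r\to\infty$ is understood. The flux of $Z$ has three parts.

*End slices.* In the time gauge, $\Sigma\wedge\mathring{\mathcal A}$ pulls back to $2K\sqrt q$ and cancels the first term of $Z$. What remains is $\Sigma\wedge\bar{\mathcal A}$, which involves only $e$ and its tangential derivatives.

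*Infinity.* Linearizing in Cartesian coordinates,

$$
Z^a=-(\partial_bg_{ab}-\partial_ag_{bb})+\partial_tg_{ta}+O(r^{-1-2\tau}).
$$

The flux is therefore $\doteq-\int E_{\rm ADM}\,dt$.

*Horizon.* Let $k$ be the mean curvature of $\mathcal S_t$ in $\Sigma_t$ and let $K_{\mathcal S}=h^{ab}K_{ab}$, so that $\theta=N(k+K_{\mathcal S})$. Contracting $\nabla_\ell\ell=\kappa\ell$ with $n$ gives

$$
\kappa=\dot N/N+s^a\partial_aN+NK_{ab}s^as^b .
$$

The flux density of $2(Kn-\nabla_nn)$ is $2\sqrt h\,(NK+s^a\partial_aN)$. Adding (4.7), we get $2\sqrt h\,(\kappa_0-\dot N/N-Nk)$.

Next pass to the momentum $\pi^{ab}=\sqrt q\,(K^{ab}-Kq^{ab})$. Integrating $-2\pi^{ab}D_aN_b$ by parts adds $-2\oint NK_{\mathcal S}\,\epsilon$ at $\Delta$ and nothing at infinity. In terms of the densitized triad $E^a_i$, we have $\pi^{ab}\dot q_{ab}=-2K^i_a\dot E^a_i$ modulo the Gauss constraint $G_i=\epsilon_{ijk}K^j_aE^{ak}$, which we impose with a multiplier $\Lambda^i$.

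Finally set $A^i=\Gamma^i+\gamma K^i$, where $de^i+\epsilon^i{}_{jk}\Gamma^j\wedge e^k=0$. This structure equation gives

$$
\Gamma^i_a\dot E^a_i\,d^3x=-de_i\wedge\dot e^i=-\tfrac12\partial_t(e_i\wedge de^i)-\tfrac12\,d(e_i\wedge\dot e^i).
$$

At infinity, the flux of the last term is a total time derivative up to $O(r^{1-2\tau})$. Orienting $\mathcal S_t$ by $s$ and collecting terms,

$$
S\doteq\int dt\left[-\frac2\gamma\int_\Sigma A^i_a\dot E^a_i+\frac1\gamma\oint_{\mathcal S_t}e_i\wedge\dot e^i-2\oint_{\mathcal S_t}\dot\beta\,\epsilon-H\right],\qquad \beta=\tfrac12\ln q^{xx}, \tag{5.1}
$$

$$
H=\int_\Sigma\big(N\mathcal H+N^a\mathcal H_a+\Lambda^iG_i\big)+E_{\rm ADM}+2\oint_{\mathcal S_t}\big[N(k+K_{\mathcal S})-\kappa_0\big]\,\epsilon. \tag{5.2}
$$

Here $\mathcal H$ and $\mathcal H_a$ are the ADM constraints.

The first two terms of (5.1) are a rewriting of $-2\int K^i_a\dot E^a_i$. Under a rotation with parameter $\varphi^i$, this changes only by a multiple of $\int\dot\varphi^iG_i$, which a shift of $\Lambda^i$ absorbs. The remaining terms are invariant. No condition on $\varphi^i$ at $\Delta$ arises, so **the full SU(2) symmetry survives for arbitrary distortion and rotation**.

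The term $\oint e_i\wedge\dot e^i$ is the one found for spherical horizons in [4] and for general corners in [16]. For metric Hamiltonians with null boundaries, see [17]. On the solutions of Theorem 3(b), restoring $G$, one has $H=E_{\rm ADM}-\kappa_0a_\Delta/8\pi G$.

## VI. Outlook

The action (4.1) answers the closing question of [1]. It also turns the horizon conditions from assumptions into equations of motion. For rotating horizons no boundary condition is needed, so the histories may have inner boundaries of any causal character.

The results have three limitations. First, the action depends on reference data, although Section IV A shows that some such dependence is unavoidable for a local horizon term on general NEHs. Second, Theorems 2–4 characterize stationary points and do not assert that one exists for arbitrary data on the two end slices. Third, Section V gives the canonical action and its internal symmetry, but not a full Dirac analysis of the boundary equations. That analysis is the next step toward quantization.

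## Appendix A: Variational identities

For any bivector-valued one-form $X^{IJ}$, the contraction of two Levi-Civita symbols gives $\Sigma\wedge X=\iota_w\mathrm{vol}$ with $w^\mu=2e^\mu_Ie^\nu_JX_\nu^{IJ}$.

Let $Y^\mu_{\nu\rho}$ be symmetric in its lower indices, and put $\hat Y^{IJ}_\mu=e^{[I}_\nu e^{J]\rho}\,Y^\nu_{\mu\rho}$. The symmetry implies $e_I\wedge e_J\wedge\hat Y^{IJ}=0$. Hence

$$
P\wedge\hat Y=\iota_{w[Y]}\mathrm{vol},\qquad w[Y]^\mu:=g^{\alpha\beta}Y^\mu_{\alpha\beta}-g^{\mu\alpha}Y^\beta_{\alpha\beta}. \tag{A.1}
$$

Since $\mathring{\mathcal A}^{IJ}_\mu=e^I_\nu\nabla_\mu e^{J\nu}$, we have $\mathring{\mathcal A}-\bar{\mathcal A}=\hat C$. Therefore

$$
B=P\wedge\mathcal K+\iota_{w[C]}\mathrm{vol}. \tag{A.2}
$$

Write $F=\mathring F+\mathring D\mathcal K+\mathcal K\wedge\mathcal K$. We have $\mathring DP=0$, and the first Bianchi identity gives $P\wedge\mathring F=R\,\mathrm{vol}$. Thus

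$$
P\wedge F-dB=\big(R-\nabla_\mu w[C]^\mu\big)\,\mathrm{vol}+P_{IJ}\wedge\mathcal K^I{}_K\wedge\mathcal K^{KJ}.
$$

Equation (4.2) now follows by tracing

$$
R_{\mu\nu}=\bar R_{\mu\nu}+\nabla_\alpha C^\alpha_{\mu\nu}-\nabla_\nu C^\alpha_{\alpha\mu}+C^\alpha_{\mu\beta}C^\beta_{\nu\alpha}-C^\alpha_{\mu\nu}C^\beta_{\alpha\beta}.
$$

Varying $e^I_\nu\nabla_\mu e^{J\nu}$ and antisymmetrizing gives $\delta\mathring{\mathcal A}=-\mathring D\lambda+\widehat{\delta\Gamma}$. By (A.1),

$$
P\wedge\delta\mathcal A=P\wedge\delta\mathcal K-d(P\lambda)+\iota_{w[\delta\Gamma]}\mathrm{vol}. \tag{A.3}
$$

For $\mathcal K=0$ this is the identity of [7]. Finally,

$$
\sqrt g\,w[C]^\mu=\mathfrak g^{\alpha\beta}\big(C^\mu_{\alpha\beta}-\delta^\mu_\alpha C^\nu_{\beta\nu}\big),\qquad \delta C=\delta\Gamma .
$$

Subtracting the variation of (A.2) from (A.3) gives (4.3).

## Appendix B: Spinors and other matter fields

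We prove Theorem 4. Put $\xi^\mu=g^{\mu x}$, which is not yet known to be null.

*Matter boundary equations.* The matter Lagrangian contains no derivatives of $e$ or $\mathcal A$. Its surface terms are nondegenerate pairings of $\delta\phi$ with $D_\xi\phi$, of $\delta\mathsf a_\nu$ with $\mathcal F^{x\nu}$, and of $\delta\psi$ with $\xi\cdot\psi$. Since only $\mathsf a_t$ is fixed, stationarity gives

$$
D_\xi\phi=0,\qquad \mathcal F^{xA}=0,\qquad \xi\cdot\psi=0. \tag{B.1}
$$

Where $\xi$ is not null, this forces $\psi=0$. Where $\xi$ is null, the kernel of Clifford multiplication by $\xi$ equals its image. Let $\psi_1$ and $\psi_2=\xi\cdot\chi$ lie in this kernel, and let $g(X,\xi)=0$. Then

$$
\bar\psi_1\,X\cdot\psi_2=-\bar\psi_1\,\xi\cdot X\cdot\chi=0. \tag{B.2}
$$

The chirality operator preserves the kernel. So the axial current has the form $J=j\,\xi$ on $\Delta$, with $j=0$ wherever $\xi$ is not null.

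*Gravitational boundary equations.* The connection equation makes $\mathcal K$ a Lorentz equivariant linear function of $J$. Take variations with $\lambda=0$. The pullback of $\delta P\wedge\mathcal K$ is then $\sqrt g\,d^3z$ times an invariant that is linear in each of $\delta g$, $J$ and $\xi$. Any such invariant is a combination of

$$
g(\xi,J)\,g^{\mu\nu}\delta g_{\mu\nu}=0\qquad\text{and}\qquad J^\mu\xi^\nu\delta g_{\mu\nu}=-j\,\delta\mathfrak g^{xx}/\sqrt g .
$$

Torsion can therefore alter only the $xx$ boundary equation. That equation is absent on $\mathcal C_{\rm null}$ and $\mathcal C_{\rm norm}$, and was not used in Theorem 2(a). So $\Delta$ is null and totally geodesic in the first two settings, and (4.11) holds in the third.

*The Ricci tensor.* It remains to show that $\mathrm{Ric}(\xi,X)=0$ for tangent $X$. After $\mathcal K$ is eliminated, the four-fermion interaction contributes to Einstein's equation only a multiple of $g_{\mu\nu}$. So do the potential, mass and Yukawa terms. All of these drop out because $g(\xi,X)=0$. Three contributions remain.

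- The scalar term is proportional to $\langle D_\xi\phi,D_X\phi\rangle$, which vanishes by (B.1).
- The Dirac term is built from $\bar\psi\,\xi\cdot\nabla_X\psi$, $\bar\psi\,X\cdot\nabla_\xi\psi$ and their conjugates. The first vanishes by (B.1). Since $\nabla_\xi\xi\propto\xi$, differentiating (B.1) gives $\xi\cdot\nabla_\xi\psi=0$. The second then vanishes by (B.2).
- The Yang–Mills term is proportional to $\langle\mathcal E^\nu,X^\mu\mathcal F_{\mu\nu}\rangle$, where $\mathcal E^\nu=\mathcal F^{x\nu}$ is tangent to $\Delta$. On $\mathcal C_{\rm null}$ and $\mathcal C_{\rm norm}$, (B.1) gives $\mathcal E\propto\xi$. On $\mathcal C_{\rm free}$, (2.2) gives $\mathrm{Ric}(\xi,\xi)=0$, so $\langle\mathcal E^\nu,\mathcal E_\nu\rangle=0$ and again $\mathcal E\propto\xi$. Hence $\mathcal F(\xi,X)=g(\mathcal E,X)=0$, and this term vanishes too.

Thus $\mathrm{Ric}(\xi,X)=0$ and (4.12) holds. The NEH conclusions follow, and the Raychaudhuri argument of Theorem 3(b) applies unchanged. ∎
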